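\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{\sc Decay of Correlations for Weakly Noisy\\ Shallow Random Quantum Circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the output distribution of noisy random quantum circuits on lattices of
dimension at least two. Without noise, sampling from this distribution is believed to be
classically hard already at constant depth. It has been an open question whether the
hardness survives a small constant noise rate. We show that it does not, once the local
dimension exceeds a constant that is independent of the size, the depth and the noise
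rate. The conditional mutual information between two sets of outputs, averaged over the
gates, decays exponentially with their distance, and the distribution can be sampled in
classical polynomial time. Neither the correlation length nor the degree of the polynomial
grows as the noise becomes weak: a logarithmic number of errors in the whole circuit is
enough for the sampler. The results cover every non-unitary unital channel, as well as
weakly non-unital ones. They also cover qubit circuits whose two-qubit gates are arranged
in blocks. The proof adapts a two-replica cluster expansion with signed weights that
Kudekar and Macris used for sparse graph codes.
\end{abstract}

\section{\sc Introduction}\label{sec:intro}

Random circuit sampling is the task of producing measurement outcomes of a quantum circuit
whose gates have been drawn at random. It is the basis of many experimental claims of
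quantum advantage. Since the errors of a device accumulate from layer to layer, shallow
circuits are of special interest. Napp, La Placa, Dalzell, Brand\~ao and Harrow
\cite{Napp} conjectured that noiseless two-dimensional random circuits become hard to
sample when the depth, or the local dimension, exceeds a constant. The proposed mechanism
is that measuring most of the qudits entangles the remaining ones over long distances
\cite{Napp}, \cite{Bao}, \cite{Watts}. McGinley, Ho and Malz \cite{MHM} proved that this
entanglement is indeed present at suitable constant values of the depth and the local
dimension.

Suppose now that each of the $n$ qudits suffers noise of rate $\gamma$ after each of the
$d$ layers. For depolarizing noise, Aharonov, Gao, Landau, Liu and Vazirani \cite{AGLLV}
gave a classical sampler running in time $n^{O(1/\gamma)}$. Their analysis needs
anticoncentration, hence $d=\Omega(\log n)$, and so does the white noise approximation of
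\cite{DHB}. Recently Nelson, Rajakumar, Yin, Zhang and Gullans \cite{Nelson} obtained a
polynomial time sampler for all geometrically local circuits with depolarizing noise,
beyond a depth of order $\gamma^{-1}\log\gamma^{-1}$. For non-unital noise, the results of
\cite{Pu} include a polynomial time sampler for one-dimensional random circuits with strong
amplitude damping. Hardness at weak noise is studied in \cite{Go}.

The case in which the depth is fixed first, and $\gamma$ is then taken small, has remained
open. Here $\gamma d\ll1$, so a typical qudit sees no error at all. Cheng and Ippoliti
\cite{CI} studied this regime numerically. Zhang, Lee, Jiang and Gopalakrishnan
\cite{Zhang}, and Lee, Ghosh, Oh, Noh, Fefferman and Jiang \cite{Lee}, proposed that the
conditional mutual information of the outputs decays exponentially at every constant noise
rate. They showed that this property gives a quasi-polynomial time sampler. It is proved in
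\cite{Zhang} for depolarizing noise above a constant threshold. Below the threshold the
evidence consists of simulations and of a statistical mechanical model analyzed in the
limit of large local dimension. Any proof has to use the randomness of the gates, because
some fault-tolerant shallow circuits violate the property (see the discussion in
\cite{Zhang}).

In this work we prove the decay for every positive noise rate, at every fixed and
sufficiently large local dimension. We also give a sampler that runs in polynomial time.
Much less than a constant noise rate is needed. To reach accuracy $\varepsilon$ it suffices
that $\gamma nd$ be a large multiple of $\log(n/\varepsilon)$. A variant of the argument
shows that all but logarithmically many outputs of the \emph{noiseless} circuit can be
sampled in polynomial time. The plain brickwork circuit on qubits is not covered.

Our method comes from coding theory. Kudekar and Macris \cite{KM} proved that the
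correlations of the optimal decoder of a low-density parity-check code decay at low noise.
They pass to a dual model whose weights are small on average but have both signs. To it
they apply Berretti's two-replica expansion \cite{Berretti}, which leaves a ratio of
partition functions unexpanded. They bound this ratio by returning to the model with
positive weights, and they average a fractional power of the expansion. Rare regions with
large weights then do no harm. We follow the same steps for the output distribution of a
circuit.

Three more ingredients are needed. First, the dual model has two phases, so the expansion
must be organized along contours, with their interiors resummed as in Pirogov--Sinai theory
\cite{PS}. The estimate for a contour (lemma \ref{lem:peierls}) is a space-time version of
the domain wall estimate of \cite{MHM}, which builds on \cite{CW}, \cite{CGB}. In
\cite{MHM} that estimate is used to bound entanglement from below. Second, we show that a
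few errors eliminate one of the two phases, even when their density is far below that of
the small contours. Third, we turn the expansion into an algorithm by treating the
unexpanded ratios as the unknowns of a linear program. The idea of certifying a conditional
probability by a linear program is due to Moitra \cite{Moitra}, who used it for a coupling
of positive measures.

Section \ref{sec:models} defines the circuits and states the results. The dual model is set
up in section \ref{sec:dual}, and the effect of the noise is estimated in section
\ref{sec:noise}. The theorems are proved in section \ref{sec:replica}. After some open
questions, the appendix supplies the geometry of contours and the derivation of the
expansion.

\section{\sc Models and Main Results}\label{sec:models}

A qudit of dimension $q$ sits at each site of $V=\{1,\dots,L\}^D$, with $D\ge2$, $L\ge3$
and $n=L^D$. Distances are measured in the maximum norm. The qudits start in the state
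$|0\rangle$, pass through $d$ layers of gates, and are measured in the computational basis.
After every layer a channel $\cN$ acts on every qudit. For given gates we write $p(x_B)$
for the distribution of the outcomes in $B\subset V$.

For a channel $\Phi$ on $\mathbb{C}^r$, let
$J(\Phi)=r^{-1}\sum_{j,k}|j\rangle\langle k|\otimes\Phi(|j\rangle\langle k|)$ be its Choi
state. We measure the strength of the noise by
\begin{equation}
\gamma=1-\text{largest eigenvalue of }J(\cN).
\end{equation}
This vanishes only when $\cN$ is unitary. For a gate $g$, acting as a channel $\Phi_g$ on a
space of dimension $q_g$, we fix a Hermitian operator basis with $O_0=\one$ and
$\tr O_\mu O_\lambda=q_g\delta_{\mu\lambda}$. We put
$M^g_{\mu\lambda}=q_g^{-1}\tr[O_\mu\Phi_g(O_\lambda)]$.

\medskip
\noindent{\bf Class of circuits.} {\it Given integers $\tau,b\ge2$ and a number
$\theta>0$, the class $\mathcal{K}$ consists of the ensembles with the following
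properties.
\begin{enumerate}
\item (Geometry) We have $\tau\le d\le2^L$. Each layer is a fixed partition of $V$ into
connected sets of at most $b$ sites, the gates. Any two nearest neighbors share a gate at
least once in any $\tau$ consecutive layers. Gates with a single site occur only on the
boundary of $V$.
\item (Random gates) The $\Phi_g$ are independent random unital channels. The entries
$M^g_{\mu\lambda}$ with $\mu,\lambda\neq0$ are centered, uncorrelated, and of variance at
most $\alpha q_g^{-2}$, where $\alpha=21/20$.
\item (Large dimension) We have $\tr[\cN(\one/q)^2]\le\theta$.
\end{enumerate}}

The first condition holds for the brickwork circuit, with $b=2$ and $\tau=2D$. It also
holds for alternating layers of cubes of side two, shifted diagonally against each other,
with $b=2^D$ and $\tau=2$. The second holds for Haar gates, and for any unitary 2-design,
when $q\ge5$. Indeed Schur orthogonality gives the variance $(q_g^2-1)^{-1}$. For unital
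noise the third condition just says that $q\ge1/\theta$. The main example is the
depolarizing channel with error probability $\epsilon$, for which
$\gamma=\epsilon(1-q^{-2})$. When $q\ge2/\theta$, the condition also allows every channel
with $\|\cN(\one/q)-\one/q\|_2^2\le\theta/2$, such as weak amplitude damping.

\begin{remark}
The class contains circuits of constant depth made of nearest neighbor two-qubit gates. Let
a qudit be a patch of $\log_2q$ qubits. Let $\Phi_g$ be a brickwork circuit of Haar
two-qubit gates on the patches of $g$, with single-qubit depolarizing noise after each of
its layers. The last round of noise is counted as $\cN$. In the Pauli basis the entries of
$M^g$ are centered and uncorrelated, by Pauli invariance. Each variance is a sum of
nonnegative weights of Pauli paths, and the noise only decreases these weights. Without
noise the variance tends to $(q_g^2-1)^{-1}$ as the inner depth grows \cite{HL}. So
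condition 2 holds beyond an inner depth that does not depend on the noise.
\end{remark}

From now on $\theta>0$ is a small constant that depends only on $D$ and $\tau$. It is fixed
in \eqref{eq:constants}. The positive constants $\xi,c_1,c_2,\dots$, and those implied by
$O(\cdot)$, depend only on $D,\tau,b,q$. In particular they do not depend on $L$, $d$ or
$\cN$. We write $I(A:C\mid B)$ for the Shannon conditional mutual information of
$x_A,x_B,x_C$ under $p$.

\begin{theorem}[Decay of correlations]\label{thm:decay}
For every ensemble in $\mathcal{K}$ and all disjoint $A,B,C\subset V$,
\begin{equation}\label{eq:decay}
\bE\bigl[I(A:C\mid B)\bigr]\le c_1|A|\bigl(e^{-\dist(A,C)/\xi}+e^{-c_2\gamma nd}\bigr).
\end{equation}
\end{theorem}

Since $nd\ge L\dist(A,C)$, for any fixed $\gamma>0$ the right hand side decays
exponentially with the distance. This is the average approximate Markov property proposed
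in \cite{Zhang}, \cite{Lee}. Moreover the second term is at most the first as soon as
$L\ge1/(c_2\gamma\xi)$. Thus the correlation length of a large system stays bounded as
$\gamma\to0$.

The two terms of \eqref{eq:decay} reflect the strategy of the proof. We write each gate as
its mean plus a fluctuation, and call the gate active when the fluctuation is chosen. A
wire between an active and an inactive gate costs a small factor. Consequently there are
two phases, one in which most gates are inactive and one in which most are active. The
first contains only small droplets of active gates, and these produce the first term. The
second carries all long range correlations. Each error reduces its weight by a constant
factor, and this produces the second term.

In the next two statements, arithmetic operations on the entries of the gates, including
rounding, have unit cost.

\begin{theorem}[Sampling in polynomial time]\label{thm:sampling}
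Take an ensemble in $\mathcal{K}$ and $0<\varepsilon<1$, and assume
\begin{equation}\label{eq:condition}
\min(L,\gamma nd)\ge c_3\ln(n/\varepsilon).
\end{equation}
There is a classical algorithm that, given the gates, runs in time $(n/\varepsilon)^{c_4}$
and samples from a distribution $\hat p$ with $\bE\|p-\hat p\|_1\le\varepsilon$.
\end{theorem}

By Markov's inequality the error is at most $\sqrt\varepsilon$ for all but a fraction
$\sqrt\varepsilon$ of the circuits. For constant $\gamma$ and inverse polynomial
$\varepsilon$, condition \eqref{eq:condition} holds for all large $n$. The scale
$\gamma nd\sim\ln(n/\varepsilon)$ is a natural one. With weak depolarizing noise, the
probability that no error occurs is about $e^{-\gamma nd}$. Well below this scale, $p$
therefore contains the noiseless distribution with a weight larger than $\varepsilon$.

Finally, discarding an output has the same effect as an error.

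\begin{theorem}[Marginals without noise]\label{thm:marginal}
Take an ensemble in $\mathcal{K}$, where $\gamma=0$ is allowed, and $0<\varepsilon<1$.
Suppose that $V\setminus B$ contains at least $c_3\ln(n/\varepsilon)$ sites with distinct
first coordinates. Then $p(x_B)$ can be sampled in time $(n/\varepsilon)^{c_4}$ with
average $\ell^1$ error at most $\varepsilon$.
\end{theorem}

\section{\sc The Dual Model: Large Dimension}\label{sec:dual}

\subsection{Duality formulas for the marginals}

Put $\nu(r)=\langle r|\cN(\one/q)|r\rangle$. Outcomes with $\nu(r)=0$ never occur and will
be ignored. Fix $B\subset V$ and $x_B$. A gate has one input leg and one output leg for
each of its sites. On these legs we place the operator
\begin{equation}
P_g=q_g^2J(\Phi_g)=\one+\sum_{\mu,\lambda\ne0}M^g_{\mu\lambda}\,O_\lambda^{\mathsf T}\otimes O_\mu .
\end{equation}
It is positive semidefinite and has mean $\one$. On each wire $e$ we place a density matrix
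$\sigma_e$. An inner wire joins two legs in consecutive layers and carries
$J(\cN)^{\mathsf T}$. By condition 3, both marginals of this state have purity (trace of
the square) at most $\theta$. An initial wire has one leg and carries $|0\rangle\langle0|$.
The final wire at site $j$ has one leg. It carries
$\cN^\dagger(|x_j\rangle\langle x_j|)/(q\nu(x_j))$ if $j\in B$, and $\one/q$ otherwise. Let
$\sigma=\bigotimes_e\sigma_e$. Applying the identity
$\tr[E\,\Phi_g(\rho)]=q_g\tr[J(\Phi_g)(\rho^{\mathsf T}\otimes E)]$ at each gate gives
\begin{equation}\label{eq:Z}
p(x_B)=Z\prod_{j\in B}\nu(x_j),\qquad Z=\tr\Bigl[\sigma\bigotimes_gP_g\Bigr].
\end{equation}

We use three averages. The symbol $\bE$ refers to the true joint law of the gates and of
$x_B$. Under $\bE_0$ the $x_j$ are independent of each other and of the gates, with law
$\nu$. Thus $\bE[f]=\bE_0[Zf]$. Finally $\bE_T$ is the $\bE_0$ average over the gates in a
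set $T$, with everything else held fixed.

Writing $P_g=\one+(P_g-\one)$ we obtain the dual representation
\begin{equation}
Z=\sum_Fw_F,\qquad w_F=\tr\Bigl[\sigma\bigotimes_{g\in F}(P_g-\one)\Bigr].
\end{equation}
The sum runs over all sets $F$ of gates, whose members are called active. The weights have
both signs. For a set $S$ of gates define the unnormalized bracket
$\langle f\rangle_S=\sum_{F\cap S=\emptyset}f(F)w_F$. A \emph{cylinder} is the indicator of
an event $\{F\cap T=I\}$. Its bracket is zero if $I$ meets $S$. Otherwise the bracket
equals $Z(I,T\cup S)$, where
\begin{equation}
Z(I,T)=\tr\Bigl[\sigma\bigotimes_{g\in I}(P_g-\one)\bigotimes_{g\notin T}P_g\Bigr].
\end{equation}
We abbreviate $Z_T=Z(\emptyset,T)$. In this resummed form one sees that $Z_T\ge0$ and
$\bE_0[Z_T]=1$. This gives the bound on ratios of partition functions that we need:
\begin{equation}\label{eq:ratio}
\bE[Z_T/Z]\le1 .
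\end{equation}

\begin{lemma}\label{lem:peierls}
Let the $\sigma_e$ be arbitrary density matrices, and let $I\subset T$. For a wire $e$ all
of whose legs belong to gates of $T$, let $\rho_e$ be the marginal of $\sigma_e$ on the
legs that belong to $I$ (and $\rho_e=1$ if there is no such leg). Then, with the product
taken over these wires,
\begin{equation}\label{eq:peierls}
\bE_I\bigl[Z(I,T)^2\bigr]\le Z_T^2\,\alpha^{|I|}\prod_e\tr\rho_e^2 .
\end{equation}
If $Z_T=0$ then $Z(I,T)=0$. Moreover $\bE_T[Z^2]\le3^{|T|}Z_T^2$.
\end{lemma}

\begin{proof}
Take the partial trace of $\sigma\bigotimes_{g\notin T}P_g$ over all legs that do not
belong to $I$. The result is a positive operator of trace $Z_T$, say $Z_T\,\omega$, and
$Z(I,T)=Z_T\tr[\omega\bigotimes_{g\in I}(P_g-\one)]$. The $\rho_e$ are tensor factors of
$\omega$, so $\tr\omega^2\le\prod_e\tr\rho_e^2$. By condition 2 and Parseval's identity,
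\[
\bE_I\Bigl[\Bigl(\tr\Bigl[\omega\bigotimes_{g\in I}(P_g-\one)\Bigr]\Bigr)^2\Bigr]
\le\prod_{g\in I}\frac{\alpha}{q_g^2}\sum_{(\mu_g,\lambda_g)}
\Bigl(\tr\Bigl[\omega\bigotimes_{g\in I}O_{\lambda_g}^{\mathsf T}\otimes O_{\mu_g}\Bigr]\Bigr)^2
=\alpha^{|I|}\tr\omega^2 .
\]
For the last claim, the terms of $Z=\sum_{I\subset T}Z(I,T)$ are orthogonal under $\bE_T$,
and $1+\alpha\le3$.
\end{proof}

The second moment in \eqref{eq:peierls} is taken only over $I$. The rest of the circuit
enters through $Z_T$, whose first moment is exactly one. A second moment over all gates
would cost a factor exponential in the size of the system, which weak noise could not
compensate.

\subsection{Contours and droplets}

The gates partition the box $\Omega=V\times\{1,\dots,d\}$, which we view as a nearest
neighbor graph. Its edges in the time direction are the inner wires. A set $F$ of gates is
thus a subset of $\Omega$, and $\partial F$ denotes the set of edges with exactly one
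endpoint in it. Call two edges adjacent if they lie on a common unit square. A
\emph{contour} is a connected component of $\partial F$, for some $F$. Its \emph{collar}
$\bar\Gamma$ is the set of gates that meet a unit square having an edge in $\Gamma$. The
following facts are proved in the appendix. We put $a_1=1+4D\tau$ and $a_2=6D$.

\begin{lemma}\label{lem:geometry}
\begin{enumerate}
\item[(a)] A contour $\Gamma$ equals $\partial X$ for a union of gates $X=X(\Gamma)$ with
at most $|\Omega|/2$ points (ties are broken by a fixed rule). It is a contour of $F$ if
and only if, on $\bar\Gamma$, the set $F$ agrees with $X$ or agrees with $X^c$.
\end{enumerate}
We call $\Gamma$ a droplet of $F$ in the first case and a hole in the second. We say that
$\Gamma$ surrounds the points and the gates of $X$.
\begin{enumerate}
\item[(b)] The endpoints of the edges of $\Gamma$ form a set of diameter at most
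$|\Gamma|$, and $|\bar\Gamma|\le a_2|\Gamma|$. At least $|\Gamma|/a_1$ edges of $\Gamma$
are wires. A wire at an interior site of $V$ is never the only wire of $\Gamma$.
\item[(c)] If $|\Gamma|\le L/4$, then $X$ and $\Gamma$ lie in one cube of diameter
$|\Gamma|$.
\item[(d)] There is $\zeta\in(0,1)$, depending only on $D$, such that
$\sum_{\Gamma:\,v\in X(\Gamma)}\zeta^{|\Gamma|}\le1/40$ for every $v\in\Omega$.
\item[(e)] Let $N_v$ be the number of contours of $F$ that surround $v$. If some gate of
$F$ is surrounded by no droplet of $F$, then $\one[v\in F]+N_v$ is odd for every
$v\in\Omega$.
\end{enumerate}
\end{lemma}

We can now fix the constants. Set
\begin{equation}\label{eq:constants}
H=8\cdot4^{a_2}\zeta^{-2},\qquad\delta=\zeta H^{-11},\qquad
\text{and define $\theta$ by}\quad 8\alpha^{a_2}(4\theta)^{1/(4a_1)}=\delta .
\end{equation}
A \emph{signed contour} is a contour together with a type, droplet or hole. For a family
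$\cC$ of signed contours let $\|\cC\|=\sum_{\Gamma\in\cC}|\Gamma|$. Let $\chi_\cC(F)$ be
the indicator that all members of $\cC$ occur in $F$. By (a), $\chi_\cC$ is either zero or
a cylinder on the union $\bar\cC$ of the collars. In the second case the members of $\cC$
are disjoint, and each of their wires joins an active gate of $\bar\cC$ to an inactive one.
For a gate $u$ we define
\begin{equation}
e_u(F)=\one[\,u\in F\text{ and no droplet of $F$ surrounds }u\,].
\end{equation}
This indicator detects the active phase. The expansion below is also derived in the
appendix.

\begin{lemma}\label{lem:expansion}
Let $1\le m\le L/4$, let $S$ be a set of gates, and let $u\notin S$. For a family $\cC$ of
droplets surrounding $u$ put $S^\cC=S\cup\{u\}\cup\bar\cC$. Then
\begin{equation}\label{eq:expansion}
Z_S=\sum_{\cC:\,\|\cC\|\le m}K(S,u,\cC)\,Z_{S^\cC}+R(S,u),
\end{equation}
where the empty family is included with $K=1$, and the following hold.
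\begin{enumerate}
\item[(i)] $K(S,u,\cC)$ does not depend on the gates in $S$, and
$\bE_{S^\cC\setminus S}[K(S,u,\cC)^2]\le\delta^{2\|\cC\|}$.
\item[(ii)] $K(S,u,\cC)$ depends only on the gates within distance $m$ of $u$ and on the
states of their wires. It is bounded by $e^{O(m)}$ and can be computed in time $e^{O(m)}$.
\item[(iii)] $\bE_0|R(S,u)|\le2H^{-11m}+\bE_0|\langle e_u\rangle_S|$.
\end{enumerate}
\end{lemma}

\section{\sc The Active Phase: Weak Noise}\label{sec:noise}

So far we have not used that $\gamma>0$. A noisy wire between two active gates gains only a
factor $1-O(\gamma)$ in \eqref{eq:peierls}. Summing over the contours near that wire loses
a fixed factor larger than one. We therefore concentrate the effect of the noise on a few
randomly chosen wires, where the gain is a constant factor, and expand only around these.

\begin{lemma}\label{lem:sea}
For all $B$, $x_B$, $S$ and $u$ we have, averaging over the gates,
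\begin{equation}\label{eq:sea}
\bE_0|\langle e_u\rangle_S|\le2e^{-\kappa},\qquad\kappa=c_5\min(L,\gamma nd).
\end{equation}
If $V\setminus B$ contains $k$ sites with distinct first coordinates, the same bound holds
with $\kappa=k/6$.
\end{lemma}

\begin{proof}
Let $J=J(\cN)^{\mathsf T}$. There are density matrices $J_0,J_1$ with
\begin{equation}\label{eq:split}
J=(1-\gamma)J_0+\gamma J_1,\qquad J_0\le2J,\qquad\tr J_1^2\le\tfrac12 .
\end{equation}
If $\gamma>1/2$, take $J_0=J_1=J$. Otherwise write $J=(1-\gamma)\psi+\gamma J^\perp$, where
$\psi$ projects on a top eigenvector and $J^\perp$ is a state orthogonal to it, and take
$J_1=(\psi+J^\perp)/2$. The marginals of $J_0$ have purity at most $4\theta$. We have no
such bound for $J_1$.

Consider the hyperplanes on which the first coordinate equals
$2,\,2+4a_1,\,2+8a_1,\dots$, up to $L-1$. In each of them, list the inner wires at interior
sites of $V$. Go down the list and replace $J$ by $J_0$ with probability $1-\gamma$, and by
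$J_1$ with probability $\gamma$. At the first $J_1$, \emph{mark} that wire and leave the
rest of the list unchanged. The bracket is linear in each $\sigma_e$, so it equals the
average of the brackets of these modified networks. In each of them $\bE_0[Z_T]=1$ still
holds. We will show that, in a network with $k$ marked wires,
\begin{equation}\label{eq:marked}
\bE_0|\langle e_u\rangle_S|\le2(5/6)^k .
\end{equation}
This implies \eqref{eq:sea}. Indeed there are at least $L/(12a_1)$ lists, each of length
$N\ge3^{1-D}nd/(2L)$. Independently, each list receives a mark with probability
$1-(1-\gamma)^N\ge\frac12\min(1,\gamma N)$. The mean of $(5/6)^k$ is at most
$e^{-\bar k/6}$, where $\bar k$ is the mean of $k$.

Two observations about a contour $\Gamma$ are needed. First, at most half of its wires are
marked. Suppose it has $t$ wires, $j$ of them marked. If $j=1$, then $t\ge2$ by lemma
\ref{lem:geometry}(b). If $j\ge2$, the spacing of the hyperplanes gives
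$4a_1(j-1)\le|\Gamma|\le a_1t$, so $j\le2(j-1)\le t/2$. Second, at most $4|\Gamma|$ marked
wires have an endpoint in $X(\Gamma)$. For $|\Gamma|\le L/4$ this follows from lemma
\ref{lem:geometry}(c), and otherwise from $k\le L$.

Let $V_*\subset\Omega$ be the set of the $2k$ endpoints of the marked wires. Let
$\mathcal{A}$ be the set of signed contours that surround $u$ or a point of $V_*$. For
$\cD\subset\mathcal{A}$ let $N_v(\cD)$ count the members of $\cD$ that surround $v$. Put
$f_\cD=0$ if $\cD$ contains a droplet surrounding $u$, and otherwise
\[
f_\cD(F)=\one[u\in F]\prod_{v\in V_*}\one\bigl[\,\one[v\in F]+N_v(\cD)\text{ is odd}\,\bigr].
\]
By lemma \ref{lem:geometry}(e), we have $e_u(F)=f_\cD(F)$ when $\cD$ is the set of members
of $\mathcal{A}$ that occur in $F$. M\"obius inversion gives
\begin{equation}\label{eq:mobius}
e_u=\sum_{\cC\subset\mathcal{A}}\ \sum_{\cD\subset\cC}(-1)^{|\cC\setminus\cD|}\,\chi_\cC f_\cD .
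\end{equation}
Each nonzero product $\chi_\cC f_\cD$ is a cylinder with at most $2k+1+a_2\|\cC\|$ active
gates. By the first observation, at least $\|\cC\|/(2a_1)$ unmarked wires join one of its
active gates to one of its inactive gates. By the second, at least $k-4\|\cC\|$ marked
wires have no endpoint surrounded by a member of $\cC$. For such a wire, $f_\cD$ forces
both gates to be active. Lemma \ref{lem:peierls}, the Cauchy--Schwarz inequality for
$\bE_I$, and $\bE_0[Z_T]=1$ now yield
\[
\bE_0|\langle\chi_\cC f_\cD\rangle_S|\le
\alpha^{(2k+1+a_2\|\cC\|)/2}\,(4\theta)^{\|\cC\|/(4a_1)}\,2^{-(k-4\|\cC\|)/2}.
\]
There are at most $2^{\|\cC\|}$ choices of $\cD$, and $\alpha/\sqrt2\le3/4$. Using
\eqref{eq:constants} and lemma \ref{lem:geometry}(d), with two types for each contour,
\[
\bE_0|\langle e_u\rangle_S|\le\sqrt\alpha\,(3/4)^k\sum_{\cC\subset\mathcal{A}}\delta^{\|\cC\|}
\le\sqrt\alpha\,(3/4)^ke^{(2k+1)/20}\le2(5/6)^k .
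\]
This is \eqref{eq:marked}.

For the last statement we leave the inner wires unchanged. We let $V_*$ consist of the
points $(j,d)$, where $j$ runs over the $k$ given sites. The final wire at such a site
carries $\one/q$, of purity at most $1/2$. This factor appears in \eqref{eq:peierls}
whenever the gate of $(j,d)$ is active. A contour $\Gamma$ surrounds at most $4|\Gamma|$ of
these points. So \eqref{eq:mobius} and the two displays after it remain valid, and give
$2(5/6)^k\le2e^{-k/6}$.
\end{proof}

\section{\sc Two Replicas: Decay and Sampling}\label{sec:replica}

\subsection{Local computation of conditional probabilities}

All three theorems follow from the next lemma.

\begin{lemma}\label{lem:local}
Let $i\notin B$, and let $\pi(r)=p(x_i=r\mid x_B)$. Suppose that the bound $2e^{-\kappa}$
of lemma \ref{lem:sea} holds for $B$ and for $B\cup\{i\}$. Let $m$ be an integer with
\begin{equation}\label{eq:m}
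1\le m\le\min\bigl(L/4,\ \kappa/(11\ln H)\bigr).
\end{equation}
In time $e^{O(m)}$ one can compute a probability vector $\hat\pi$ with
$\bE\|\hat\pi-\pi\|_1\le c_6e^{-m}$. The computation is deterministic. It reads only the
gates within distance $c_7m$ of $(i,d)$, and the restrictions of $B$ and $x_B$ to the sites
within distance $c_7m$ of $i$.
\end{lemma}

\begin{proof}
Fix $r$. A prime denotes a quantity defined for $B\cup\{i\}$ with $x_i=r$. Let $o$ be the
gate containing $(i,d)$, and put $z_S=Z_S/Z$. If $o\in S$ then $Z'_S=Z_S$. Hence
\eqref{eq:Z} and \eqref{eq:expansion} give
\begin{equation}\label{eq:first}
\pi(r)=\nu(r)\Bigl(\sum_{\|\cC\|\le m}K'(\emptyset,o,\cC)\,z_{\{o\}\cup\bar\cC}
+R'(\emptyset,o)/Z\Bigr).
\end{equation}
The coefficients $K'$ are local, but the ratios $z_S$ are not. We will show that any
bounded approximate solution of the relations \eqref{eq:expansion} can be used in their
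place.

\medskip
\noindent{\it The replica expansion.} We construct a forest. Each node $h$ carries a pair
$(S,T)$ of sets of gates, a length $\ell_h$ and a weight $W_h$. There is one root for each
term of the sum in \eqref{eq:first}. It has the pair $(\{o\}\cup\bar\cC,\emptyset)$, the
length $\|\cC\|$ and the weight $K'(\emptyset,o,\cC)$. A node is a leaf if $S=T$ or if
$\ell_h>m$. Otherwise let $u$ be the first gate, in a fixed order, that lies in exactly one
of $S$ and $T$. Suppose $u\notin S$; the other case is symmetric. For each term of the sum
in \eqref{eq:expansion} the node has a child with the pair $(S^\cC,T)$, the length
$\ell_h+\|\cC\|$ and the weight $W_hK(S,u,\cC)$. Only the weights are random.

Every node has $\ell_h\le2m$ and $|S\cup T|\le1+2a_2m$. Each step adds $u$ to $S\cap T$. A
node is therefore specified by a sequence of $j\le2+2a_2m$ families. At each step
$\sum_\cC\zeta^{\|\cC\|}\le e^{1/40}\le2$, so there are at most $2^j\zeta^{-2m}$ such
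sequences for each $j$. The forest thus has at most $H^m$ nodes. By lemma
\ref{lem:geometry}(c), all gates that occur in it are within distance $O(m)$ of $o$.

Write $W_h=W^{(1)}W^{(2)}$ and $\ell_h=\ell^{(1)}+\ell^{(2)}$, according to the member of
the pair that was enlarged at each step. Let
$\emptyset=S_0\subset S_1\subset\dots\subset S_j=S$ be the successive values of the first
member, so that $W^{(1)}=K_1\cdots K_j$. The factor $K_l$ does not depend on the gates in
$S_{l-1}$. We average first over $S_1$, then over $S_2\setminus S_1$, and so on. Lemma
\ref{lem:expansion}(i) gives $\bE_S[(W^{(1)})^2]\le\delta^{2\ell^{(1)}}$. By the last claim
of lemma \ref{lem:peierls},
\[
\bE|W^{(1)}|=\bE_0\bigl[\bE_S[Z|W^{(1)}|]\bigr]\le3^{|S|/2}\delta^{\ell^{(1)}}\,\bE_0[Z_S]
\le H^m\delta^{\ell^{(1)}} .
\]
The same holds for $W^{(2)}$. The two factors are dependent, so we take a fractional
moment. The Cauchy--Schwarz inequality gives $\bE|W_h|^{1/2}\le H^m\delta^{\ell_h/2}$.
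Since the square root is subadditive,
\begin{equation}\label{eq:fractional}
\bE\Bigl[\Bigl(\sum_h|W_h|\Bigr)^{1/2}\Bigr]\le H^{2m},\qquad
\bE\Bigl[\Bigl(\sum_{h:\,\ell_h>m}|W_h|\Bigr)^{1/2}\Bigr]\le H^{2m}\delta^{m/2}.
\end{equation}

Put $\eta=H^{-9m}$. Consider the event on which
\begin{equation}\label{eq:good}
z_S\le H^{2m},\qquad |R|/Z\le\eta,\qquad\sum_h|W_h|\le H^{6m},\qquad
\sum_{h:\,\ell_h>m}|W_h|\le H^{-5m}.
\end{equation}
Here $S$ runs over the sets in the forest, and $R$ runs over $R'(\emptyset,o)$ and the
remainders of the expansions used in the forest. By lemmas \ref{lem:expansion}(iii) and
\ref{lem:sea} and by \eqref{eq:m}, each remainder satisfies
$\bE[|R|/Z]\le\bE_0|R|\le4H^{-11m}$. Together with \eqref{eq:ratio}, \eqref{eq:fractional}
and Markov's inequality, this shows that \eqref{eq:good} fails with probability at most
$12H^{-m}$.

\medskip
\noindent{\it The linear program.} Round each coefficient $K$ to a dyadic number $\tilde K$
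with $O(m)$ digits and $|K-\tilde K|\le H^{-12m}$. Introduce an unknown $y_S$ for each set
in the forest. Impose
\begin{equation}\label{eq:LP}
y_\emptyset=1,\qquad0\le y_S\le H^{2m},\qquad
\Bigl|y_S-\sum_{\|\cC\|\le m}\tilde K(S,u,\cC)\,y_{S^\cC}\Bigr|\le2\eta,
\end{equation}
where the last constraint is imposed for every expansion used in the forest. This system
has size $e^{O(m)}$ and does not depend on $r$. Linear programming takes time polynomial in
the number of input bits \cite{Khachiyan}. So in time $e^{O(m)}$ we find a solution, or
learn that there is none. In the first case we set
\[
\tilde\pi(r)=\nu(r)\sum_{\|\cC\|\le m}K'(\emptyset,o,\cC)\,y_{\{o\}\cup\bar\cC},
\]
and let $\hat\pi$ be a probability vector closest to $\tilde\pi$ in $\ell^1$. In the second
case we let $\hat\pi$ be uniform. The claims about time and locality follow from lemma
\ref{lem:expansion}(ii).

Assume \eqref{eq:good}. Rounding changes each sum in \eqref{eq:LP} by at most $\eta$. Hence
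$z$ is a solution, and every solution $y$ satisfies the unrounded relations with error at
most $3\eta$. We compare the two replicas $y$ and $z$ through
\[
\Delta(S,T)=y_Sz_T-y_Tz_S .
\]
We have $\Delta(S,\emptyset)=y_S-z_S$, $\Delta(S,S)=0$ and $|\Delta|\le H^{4m}$. At a node
where the first member is expanded,
\[
\Bigl|\Delta(S,T)-\sum_{\|\cC\|\le m}K(S,u,\cC)\,\Delta(S^\cC,T)\Bigr|
\le3\eta z_T+\eta y_T\le4\eta H^{2m},
\]
and similarly for the second member. We insert these relations from the roots down to the
leaves. The leaves with $S=T$ contribute nothing. By \eqref{eq:first} and \eqref{eq:good},
\[
|\tilde\pi(r)-\pi(r)|\le\eta+4\eta H^{2m}\sum_h|W_h|+H^{4m}\sum_{h:\,\ell_h>m}|W_h|\le6H^{-m}.
\]
A union bound over $r$ and the inequality $\|\hat\pi-\pi\|_1\le2\|\tilde\pi-\pi\|_1$ give
$\bE\|\hat\pi-\pi\|_1\le36qH^{-m}$.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of theorem \ref{thm:decay}]
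By the chain rule, $I(A:C\mid B)$ is a sum of $|A|$ terms $I(i:C\mid B_i)$, with $i\in A$
and $B\subset B_i\subset(A\cup B)\setminus\{i\}$. Let $\pi_1$ and $\pi_2$ be the laws of
$x_i$ given $x_{B_i}$ and given $x_{B_i\cup C}$. Take $\kappa$ from \eqref{eq:sea}. Let $m$
be the largest integer that satisfies \eqref{eq:m} and $c_7m<\dist(A,C)$. The computation
of lemma \ref{lem:local} does not see $C$, so it returns the same $\hat\pi$ in both cases.
Therefore $\bE\|\pi_1-\pi_2\|_1\le2c_6e^{-m}$.

The quantity $I(i:C\mid B_i)$ is the mean difference of the entropies of $\pi_1$ and
$\pi_2$. On $[0,1]$ we have $|s\ln s-t\ln t|\le2|s-t|^{1/2}$. By Jensen's inequality,
$\bE[I(i:C\mid B_i)]=O(e^{-m/2})$. If there is no admissible $m$, the same bound holds with
$m=0$, since the information is at most $\ln q$. Finally $\dist(A,C)\le L$, so $m+1$ is at
least a constant times $\min(\dist(A,C),\gamma nd)$. This gives \eqref{eq:decay}.
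\end{proof}

\begin{proof}[Proof of theorems \ref{thm:sampling} and \ref{thm:marginal}]
Take $m=\lceil\ln(c_6n/\varepsilon)\rceil$. If $c_3$ is large enough, \eqref{eq:m} holds
for every set of sites that we sample. For theorem \ref{thm:sampling} this follows from the
first statement of lemma \ref{lem:sea}. For theorem \ref{thm:marginal} it follows from the
second statement and from $k\le L$. Order the sites to be sampled, and draw each outcome
from the vector $\hat\pi$ computed from the earlier outcomes. This takes time $ne^{O(m)}$.
Replacing the true conditional laws by the computed ones, one site at a time and starting
with the last, gives
\[
\|p-\hat p\|_1\le\sum_i\sum_{x_{<i}}p(x_{<i})\,
\bigl\|\pi(\cdot\mid x_{<i})-\hat\pi(\cdot\mid x_{<i})\bigr\|_1 .
\]
By lemma \ref{lem:local}, the average over the gates is at most
$nc_6e^{-m}\le\varepsilon$.
\end{proof}

\section{\sc Conclusion}

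At large local dimension, the part of a random circuit's output that our algorithm cannot
reproduce is carried by one phase of the dual model. Logarithmically many errors, or
logarithmically many discarded outputs, remove that phase. For these circuits, reducing the
depth gives no protection against a constant noise rate.

Our value of $\theta$ is very small, and we have not tried to improve it. The most
interesting remaining case is the plain brickwork circuit on qubits. There a single wire
does not pay for the entropy of contours, and one would need a version of lemma
\ref{lem:peierls} for thick contours. Strongly non-unital noise, which violates condition
3, is also left open. So are architectures without a lattice structure, for which lemma
\ref{lem:geometry} would have to be replaced.

\appendix
\section{\sc Cluster Expansions}

\subsection{Geometry of contours}

\begin{proof}[Proof of lemma \ref{lem:geometry}]
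(a) A unit square has an even number of edges in $\partial F$, and they all belong to the
same contour. So $\Gamma$ meets every unit square in an even number of edges. The unit
squares generate the cycles of the box $\Omega$. Hence $\Gamma=\partial X$ for a set $X$
that is unique up to complement, and we take the smaller one. Gates are connected and
contain no edge of $\Gamma$, so $X$ is a union of gates. The squares that have an edge in
$\Gamma$ have a connected union. The set $\Gamma$ is a component of $\partial F$ exactly
when $\partial F$ and $\partial X$ agree on the edges of this union. This means that $F$
agrees there with $X$ or with $X^c$.

(b) The diameter bound follows from connectedness. An edge lies on at most $2D$ squares,
which together have at most $2+4D\le a_2$ vertices. Now let $\Gamma$ contain the spatial
edge between $(i,t)$ and $(j,t)$. At some time $t'$ with $|t-t'|<\tau$, the sites $i$ and
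$j$ share a gate, and the corresponding edge is not in $\Gamma$. Between $t$ and $t'$ there
is thus a square over $\{i,j\}$ with exactly one spatial edge in $\Gamma$. By parity it
also has a wire in $\Gamma$. A given wire arises in this way from at most $4D\tau$ spatial
edges. So at least $|\Gamma|/a_1$ edges are wires.

Suppose that the only wire of $\Gamma$ joins $(i,t)$ to $(i,t+1)$, with $i$ interior. For
$j\ne i$, membership of $(j,s)$ in $X$ does not depend on $s$. It does not depend on $j$
either, because $V\setminus\{i\}$ is connected and neighbors share a gate at some time.
Both $(i,t)$ and $(i,t+1)$ share their gate with another site. They are therefore on the
same side of $\Gamma$, a contradiction.

(c) By (b), $\Gamma$ lies in a cube $Q$ of diameter $|\Gamma|$. This cube has at most $L/2$
points on a side. Since $D\ge2$, the set $\Omega\setminus Q$ is connected. It contains no
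edge of $\Gamma$ and has more than half of the points of $\Omega$. So it lies in $X^c$.

(d) An edge is adjacent to at most $6D$ others. Walking around a spanning tree shows that
at most $(6D)^{2k}$ contours of size $k$ contain a given edge. If $k\le L/4$, a contour of
size $k$ that surrounds $v$ lies within distance $k$ of $v$, by (c). If $k>L/4$, we use
that $\Omega$ has at most $(D+1)L^D2^L$ edges. In both cases at most $C^k$ contours of size
$k$ surround $v$, with $C$ depending only on $D$. Take $\zeta=1/(41C)$.

(e) Across an edge of $\partial F$, both $\one[v\in F]$ and $N_v$ change by one. Across any
other edge neither changes. So the parity of their sum does not depend on $v$. Suppose that
it is even, and let $u$ be any gate of $F$. We must find a droplet that surrounds $u$. An
odd number of contours surround $u$. Among them choose $\Gamma$ with the largest
$X=X(\Gamma)$. Let $v\in X$ be an endpoint of an edge of $\Gamma$.

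We claim that no other contour $\Gamma'$ of $F$ surrounds $v$. Suppose that one does, and
put $X'=X(\Gamma')$. The squares along $\Gamma$ contain no edge of $\Gamma'$, so all
endpoints of $\Gamma$ lie in $X'$. Likewise the endpoints of $\Gamma'$ lie all in $X$ or
all in $X^c$. In the first case $X\cup X'$ has no boundary edge, so it equals $\Omega$.
This is impossible, because $X$ and $X'$ intersect and each has at most $|\Omega|/2$
points. In the second case $X\setminus X'$ has no boundary edge, so it is empty. Then
$X\subsetneq X'$, against the choice of $\Gamma$. This proves the claim. Thus $N_v=1$, so
$v\in F$, and $\Gamma$ is a droplet.
\end{proof}

\subsection{Expansion around one gate}

\begin{proof}[Proof of lemma \ref{lem:expansion}]
Inclusion--exclusion over the droplets that surround $u$ gives
\[
1=\one[u\notin F]+\sum_{\cC\ne\emptyset}(-1)^{|\cC|+1}\,\one[u\in F]\,\chi_\cC+e_u .
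\]
Apply $\langle\cdot\rangle_S$. The left hand side becomes $Z_S$, and the first term becomes
$Z_{S\cup\{u\}}$.

Fix $\cC\neq\emptyset$. Put $T=S^\cC$, and let $Y$ be the set of gates surrounded by a
member of $\cC$. If no $F$ disjoint from $S$ has $\one[u\in F]\chi_\cC=1$, we set $K=0$.
Otherwise the bracket of this cylinder is $Z(I,T)$. Since all members of $\cC$ are
droplets, $I\subset Y\cap(T\setminus S)$. A wire that leaves $Y$ belongs to a member of
$\cC$, and so ends in $T$. Hence no wire joins $Y$ to $Y^c\setminus T$. Because $\sigma$ is
a product over wires,
\[
Z(I,T)=Z(I,T\cup Y^c)\,Z_{T\cup Y},\qquad Z_T=Z_{T\cup Y^c}\,Z_{T\cup Y}.
\]
We define
\begin{equation}\label{eq:K}
K(S,u,\cC)=(-1)^{|\cC|+1}\,\frac{Z(I,T\cup Y^c)}{Z_{T\cup Y^c}} .
\end{equation}
When the denominator vanishes the numerator does too, by lemma \ref{lem:peierls}, and we
set $K=0$. In all cases the contribution of $\cC$ equals $KZ_T$. This gives
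\eqref{eq:expansion} with
\[
R(S,u)=\sum_{\|\cC\|>m}K(S,u,\cC)\,Z_{S^\cC}+\langle e_u\rangle_S .
\]

The ratio \eqref{eq:K} does not involve the gates in $S$. We have
$|I|\le1+a_2\|\cC\|\le2a_2\|\cC\|$, and at least $\|\cC\|/a_1$ wires join $I$ to
$T\setminus I$. Lemma \ref{lem:peierls} and \eqref{eq:constants} give, for families of any
length,
\[
\bE_I[K^2]\le\alpha^{2a_2\|\cC\|}\theta^{\|\cC\|/a_1}\le\delta^{2\|\cC\|}.
\]
This proves (i). It also gives $\bE_0|KZ_T|\le\delta^{\|\cC\|}$. Then (iii) follows from
\[
\sum_{\|\cC\|>m}\delta^{\|\cC\|}\le(\delta/\zeta)^m\sum_\cC\zeta^{\|\cC\|}\le2H^{-11m}.
\]

For (ii), let $\|\cC\|\le m\le L/4$. By lemma \ref{lem:geometry}(c), $Y$ lies within
distance $m$ of $u$. Both traces in \eqref{eq:K} involve only the gates of $Y$ and their
wires. The proof of lemma \ref{lem:peierls} shows that
$|K|\le\prod_{g\in I}\|P_g-\one\|=e^{O(m)}$. A line in the first coordinate direction that
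meets $X(\Gamma)$ also leaves it, and so contains an edge of $\Gamma$. Therefore each
hyperplane orthogonal to that direction meets $Y$ in at most $m$ points. Contract the gates
of $Y$ in increasing order of their smallest first coordinate. At every stage the open
wires lie in a slab of width $O(b)$, so there are $O(m)$ of them. There are at most
$(2m+1)^{D+1}$ gates to contract. Both traces are thus computed in time $e^{O(m)}$.
\end{proof}

\end{document}
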